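\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}_T}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\curl}{\operatorname{curl}}

\title{Global weak solutions for the Doi-Edwards system\\ and zero diffusion limit for the FENE system.}
\author{Claude}
\date{Autonomous unpublished manuscript}

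\begin{document}

\maketitle

\begin{abstract}
We prove the existence of global weak solutions, for large data in dimension three, for the Navier-Stokes equations coupled with the full nonlinear Doi-Edwards equation, as well as their exponential return to equilibrium. The proof uses, along the trajectories of the fluid, a stability estimate for the configurational equation with a prescribed velocity gradient. For the FENE model, the same method gives weak solutions under the natural free energy bound and, in the periodic case, justifies the limit of vanishing centre-of-mass diffusion.
\end{abstract}

\begin{flushleft}
Keywords: Polymer melts; Doi-Edwards model; FENE model; Navier-Stokes equations; Weak solutions.
\end{flushleft}

\section{Introduction}\label{S1}

In the molecular theories of polymeric liquids, the stress is an average over the configurations of the chains, and the law of these configurations is in turn driven by the flow. For melts, the reference theory is the tube model of Doi and Edwards (see \cite{DE78}, \cite{DE86}). A chain slides along the tube formed by its neighbours. When the flow deforms the tube, the chain retracts so as to keep its length, while its ends leave the tube in random directions.

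A segment of chain is described by its position $s\in[0,1]$ along the chain and by its direction $u$, which belongs to the unit sphere $S_2$ of $\R^3$. Let $F(t,x,s,\cdot)$ be the probability density of $u$, and let $v$ and $p$ be the velocity and the pressure. In suitable units, the {\it Doi-Edwards system} reads:
\begin{align}
&\partial_t v+v\cdot\nabla v-\nu\Delta v+\nabla p=\dv\sigma,\qquad \dv v=0, \label{NS}\\
&\partial_tF+v\cdot\nabla_xF-\partial_s^2F+\partial_u\cdot(\G F)-\epsilon F\kappa:u\otimes u+\epsilon\,\partial_s\big(F\kappa:\lambda(F)\big)=0, \label{DE}\\
&F(s=0)=F(s=1)=\frac1{4\pi},\qquad \sigma=\sigma(F)=\int_0^1\!\!\int_{S_2}\Big(u\otimes u-\frac13Id\Big)F\,d\mu\,ds. \label{BC}
\end{align}
Here $\nu>0$, $\kappa=\nabla v$, and
$$
\G=\kappa u-(\kappa:u\otimes u)u,\qquad \lambda(F)(s)=\int_{s_0}^s\int_{S_2}F(s',u)\,u\otimes u\,d\mu\,ds',
$$
where $s_0\in[0,1]$ is fixed. The terms containing $\epsilon$ account for the retraction, and the physical value is $\epsilon=1$. Dropping them is the Independent Alignment Approximation, under which $\sigma$ is an explicit integral over the strain history. We keep them, and $\epsilon>0$ is arbitrary in this paper.

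When $\kappa$ is prescribed and $F$ does not depend on $x$, equation \eqref{DE} was solved by Ciuperca, Heibig and Palade \cite{CHP}. For small $\epsilon$, Ciuperca and Heibig \cite{CH} constructed its stationary solution and showed that it attracts the evolution. For the coupled problem, written with a memory function, Chupin \cite{Chu} obtained local strong solutions and proved that they are global in dimension two. Luo and Yin \cite{LY} treated small data in the whole space. To our knowledge, the counterpart of Leray's theorem, that is global existence for large data in dimension three, was open for \eqref{NS}--\eqref{BC}. This is our first result. The obstacle is that the energy bounds only give the weak convergence of $\nabla v$ and $F$, while \eqref{DE} contains their products and has no diffusion in $x$ or in $u$.

A similar obstacle is met in the {\it FENE model} of dilute solutions. There a molecule is a vector $q$ of the unit ball $B$, with density $M(q)h(t,x,q)$, where $M=c_k(1-|q|^2)^k$, $k>0$ and $\int_BM=1$. Equation \eqref{NS} is coupled with
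\begin{align}
&\partial_th+v\cdot\nabla_xh-\eta\Delta_xh=\frac1M\dv_q\big(M(\nabla_qh-h\,\kappa q)\big), \label{FE}\\
&\sigma=\tau(h)=\int_B\nabla_qh\otimes q\;M\,dq, \label{KR}
\end{align}
with no flux through $\partial B$. An integration by parts turns \eqref{KR} into the usual Kramers formula. With a centre-of-mass diffusion $\eta>0$, weak solutions were constructed by Barrett and S\"uli \cite{BS}. For $\eta=0$ they were constructed by Masmoudi \cite{Mas}, for data which satisfy an $L\log^2L$ bound in addition to the bound on the free energy. Two questions are raised in \cite{Mas}: can this additional bound be removed, and do the solutions with $\eta>0$ converge to solutions with $\eta=0$? We know of no published answer. Our second result answers both positively, the latter for periodic flows.

We start from the approach of \cite{CH}. There the difference of two solutions is expanded in the basis $\sin(n\pi s)$, so that each coefficient solves a damped transport equation on $S_2$. The estimates are made in $L^1(S_2)$, where the transport term disappears and where the nonlinear term is controlled because $F$ is a probability density. In \cite{CH}, $\kappa$ is constant and the estimates close for small $\epsilon$. Along a trajectory of a weak solution, $\kappa$ is large and only square integrable in time. We therefore sum the frequencies before taking norms, we measure the difference in the dual of $C^1(S_2)$, and we conclude by fractional integration (Section \ref{S3}). It follows that the map from the history of $\kappa$ to that of $\sigma$ is almost monotone on short time intervals.

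In Section \ref{S4} we show that this property, combined with the viscosity, prevents oscillations of $\nabla v$. The idea of propagating compactness from the initial time is that of Lions and Masmoudi \cite{LM}, and the local relation between the oscillations of $\nabla v$ and of $\sigma$ (Lemma \ref{EUL}) is a variant of the one in \cite{Mas}. Instead of a transport equation for a defect measure, we use a monotonicity argument in the spirit of Minty \cite{Min} along the flow of DiPerna and Lions \cite{DL}. For smooth flows, solving the configurational equation along trajectories is classical (see \cite{Ren}). The Doi-Edwards system is solved in Section \ref{S5}. Sections \ref{S6} and \ref{S7} deal with the FENE system, where the $L^1$ cancellation of the transport term is used to identify arbitrary weak solutions.

\section{Functional setting and main results.}\label{S2}

We set $Q=\,]0,1[\times S_2$. We denote by $d\mu$ the surface measure, and by $\partial_u$ and $\partial_u\cdot$ the gradient and the divergence on $S_2$. Matrices carry the Euclidean norm, $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv A)_i=\sum_j\partial_jA_{ij}$. For a trace free $\kappa$, one has
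\begin{equation}\label{DIVG}
\partial_u\cdot\G=-3\kappa:u\otimes u .
\end{equation}
The space of square integrable functions on $]0,T[$ with values in trace free matrices is denoted by $\KK$.

The fluid domain $\Omega$ is either a flat torus $\T$ of dimension three, or any bounded open subset of $\R^3$, with $v=0$ on the boundary. In the second case we view $\Omega$ as a subset of a large torus $\T$, and velocities are extended by zero. Let $\mathbb H$ and $\mathbb V$ be the closures in $L^2(\T)$ and $H^1(\T)$ of the divergence free fields of $C_c^\infty(\Omega)$. We say that $v$ solves \eqref{NS} with datum $v_0\in\mathbb H$ if $v\in L^\infty(0,T;\mathbb H)\cap L^2(0,T;\mathbb V)$ for all $T$, and
$$
\int_0^\infty\!\!\int_\Omega\big[v\cdot\partial_t\varphi+(v\otimes v-\nu\nabla v-\sigma):\nabla\varphi\big]dxdt+\int_\Omega v_0\cdot\varphi(0)\,dx=0
$$
for every divergence free $\varphi\in C_c^\infty([0,\infty[\times\Omega)$.

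Let $\PP$ be the set of $F\in L^1(Q)$ such that $F\ge0$ and $\int_{S_2}F\,d\mu=1$ for a.e. $s$. For $F\in\PP$, and for $\phi$ smooth and vanishing at $s=0$ and $s=1$, we put
$$
\mathcal A(\kappa,F,\phi)=\int_Q\Big[\Big(F-\frac1{4\pi}\Big)\partial_s^2\phi+F\big(\G\cdot\partial_u\phi+\epsilon\,\kappa:u\otimes u\,\phi+\epsilon\,\kappa:\lambda(F)\,\partial_s\phi\big)\Big].
$$
Since $\partial_s\phi$ is free at $s=0,1$, the first term contains the boundary condition in \eqref{BC}.

\begin{definition}
A pair $(v,F)$ is a weak solution of the Doi-Edwards system with data $(v_0,F_0)$ if $F:\R_+\times\Omega\to\PP$ is measurable, $v$ solves \eqref{NS} with $\sigma=\sigma(F)$, and
\begin{equation}\label{WDE}
\int_0^\infty\!\!\int_\Omega\Big[\int_QF(\partial_t\phi+v\cdot\nabla_x\phi)+\mathcal A(\nabla v,F,\phi)\Big]dxdt+\int_\Omega\int_QF_0\,\phi(0)=0
\end{equation}
for every $\phi\in C_c^\infty([0,\infty[\times\T\times\overline Q)$ which vanishes at $s=0$ and $s=1$.
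\end{definition}

The entropy $F\log F$ does not balance the power of the stress when $\epsilon>0$. We use instead, with $\alpha=3/(3+\epsilon)\in\,]0,1[$:
\begin{equation}\label{FREE}
Z(F)=\Big(\frac1{4\pi}\int_{S_2}(4\pi F)^\alpha d\mu\Big)^{1/\alpha},\quad G(F)=\frac1\epsilon\Big(\int_{S_2}F\,d\mu-Z(F)\Big),\quad \EE(F)=\int_0^1G(F)\,ds .
\end{equation}
We will see that $c\|F-\frac1{4\pi}\|^2_{L^1(Q)}\le\EE(F)\le1/\epsilon$ on $\PP$. Our first result is:

\begin{theorem}\label{TH1}
Let $\nu>0$ and $\epsilon>0$. For any $v_0\in\mathbb H$ and any measurable $F_0:\Omega\to\PP$, the Doi-Edwards system has a weak solution. Moreover, let $E(t)=\int_\Omega\big(\frac12|v|^2+\EE(F)\big)dx$ and let $E_0$ be its value on the data. Then, for a.e. $t>0$:
\begin{itemize}
\item $E(t)+\nu\int_0^t\|\nabla v\|_{L^2}^2\le E_0$.
\item If $\Omega$ is a bounded open subset of $\R^3$, or if $\Omega=\T$ and $v_0$ has zero mean, then $E(t)\le2E_0e^{-\gamma t}$, where $\gamma>0$ depends only on $\nu$, $\epsilon$ and $\Omega$.
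\end{itemize}
\end{theorem}

For the FENE system, $L^p_M$, $W^{1,1}_M$ and $H^1_M$ are the spaces on $B$ built with the measure $M\,dq$. For $h\ge0$ we set
$$
\rho(h)=\int_BhM,\qquad \HH(h)=\int_Bh\log\frac h{\rho(h)}\,M,\qquad \II(h)=4\int_B|\nabla_q\sqrt h|^2M .
$$
The functionals $\HH$ and $\II$ are non negative, convex, homogeneous of degree one and lower semicontinuous on $L^1_M$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{TAU}
|\tau(h)|^2\le\|\nabla_qh\|_{L^1_M}^2\le\rho(h)\,\II(h).
\end{equation}
Whenever $\eta>0$, we take $\Omega=\T$.

\begin{definition}
A pair $(v,h)$ is a weak solution of the FENE system with data $(v_0,h_0)$ if $h\ge0$, $\rho(h)$ is bounded, $v$ solves \eqref{NS} with $\sigma=\tau(h)$, for a.e. $t>0$
\begin{equation}\label{ENF}
\int_\Omega\Big(\frac{|v|^2}2+\HH(h)\Big)(t)+\int_0^t\!\!\int_\Omega\big(\nu|\nabla v|^2+\II(h)\big)\le\int_\Omega\Big(\frac{|v_0|^2}2+\HH(h_0)\Big),
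\end{equation}
and, for every $\phi\in C_c^\infty([0,\infty[\times\T\times\overline B)$,
\begin{equation}\label{WFE}
\int_0^\infty\!\!\int_{\Omega\times B}\Big[h(\partial_t+v\cdot\nabla_x+\eta\Delta_x)\phi+\big(h(\nabla v)q-\nabla_qh\big)\cdot\nabla_q\phi\Big]M+\int_{\Omega\times B}h_0\phi(0)M=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{TH2}
Let $\nu>0$, $k>0$, $v_0\in\mathbb H$, and $h_0\ge0$ with $\rho(h_0)\in L^\infty(\Omega)$ and $\HH(h_0)\in L^1(\Omega)$.
\begin{itemize}
\item For any $\eta\ge0$, and in particular for $\eta=0$, the FENE system has a weak solution.
\item Let $\Omega=\T$ and let $(v_n,h_n)$ be any weak solutions with these data and with diffusions $\eta_n\to0$. Then a subsequence converges to a weak solution $(v,h)$ with $\eta=0$: for all $T>0$ and $1\le r<2$, $v_n\to v$ in $L^r(0,T;W^{1,r}(\T))$ and $h_n\to h$ in $L^1(]0,T[\times\T;L^1_M)$.
\end{itemize}
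\end{theorem}

\begin{remark}
As for the Navier-Stokes equations, we do not claim uniqueness. We do not treat the limit $\eta\to0$ in a domain with a boundary.
\end{remark}

\section{The case of a prescribed velocity gradient.}\label{S3}

In this section there is no space variable. Given $\kappa\in\KK$, we call {\it homogeneous solution} a map $F:[0,T]\to\PP$, continuous for the weak topology of $L^1(Q)$, such that
\begin{equation}\label{HOM}
\frac d{dt}\int_QF\phi=\mathcal A(\kappa,F,\phi)
\end{equation}
for every smooth $\phi$ vanishing at $s=0,1$. We denote by $|\cdot|_*$ the norm of the dual of $C^1(S_2)$, which is bounded by the norm of $L^1(S_2)$, and we set $\|g\|_*=\int_0^1|g(s)|_*\,ds$. Notice that $|\lambda(g)|+|\sigma(g)|\le C\|g\|_*$.

Let $H_n(s)=\sqrt2\sin(n\pi s)$ and
$$
K(t,s,s')=\sum_{n\ge1}e^{-n^2\pi^2t}H_n(s)H_n(s').
$$
This is the Dirichlet heat kernel, and the method of images gives
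\begin{equation}\label{KER}
\int_0^1|K|\le1,\qquad\int_0^1|\partial_{s'}K|\le Ct^{-1/2},
\end{equation}
whether one integrates in $s$ or in $s'$.

\begin{lemma}\label{STAB}
Let $F$ and $F'$ be homogeneous solutions associated with $\kappa,\kappa'\in\KK$, and let $y(t)=\|F'(t)-F(t)\|_*$. Then, for any $t\le T$:
\begin{equation}\label{LIP}
\|y\|_{L^4(0,t)}\le C\big(y(0)+\|\kappa'-\kappa\|_{L^{4/3}(0,t)}\big),
\end{equation}
where $C$ depends only on $\epsilon$, $T$ and an upper bound of $\|\kappa\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $g=F'-F$ and $g_n=\int_0^1gH_n\,ds$. Taking test functions of the form $H_n(s)\psi(u)$ we get, as in \cite{CH}:
\begin{equation}\label{MODE}
\partial_tg_n+n^2\pi^2g_n+\partial_u\cdot(\G g_n)=\int_0^1(A_0H_n+A_1\partial_sH_n)\,ds,
\end{equation}
where
\begin{align*}
A_0&=-\partial_u\cdot\big((\G'-\G)F'\big)+\epsilon F'(\kappa'-\kappa):u\otimes u+\epsilon g\,\kappa:u\otimes u,\\
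A_1&=\epsilon F'(\kappa'-\kappa):\lambda(F')+\epsilon F'\kappa:\lambda(g)+\epsilon g\,\kappa:\lambda(F).
\end{align*}
Since $F$ and $F'$ are probability densities, $\|F'(s)\|_{L^1(S_2)}=1$ and $|\lambda(F)|,|\lambda(F')|\le1$. Hence
\begin{equation}\label{AA}
\|A_0\|_*+\|A_1\|_*\le C\big(|\kappa'-\kappa|+|\kappa|\,y\big).
\end{equation}

Fix $t$ and $\psi\in C^\infty(S_2)$. Let $\psi_{t'}$ solve $\partial_{t'}\psi_{t'}+\G\cdot\partial_u\psi_{t'}=0$ with $\psi_t=\psi$. By the method of characteristics, $\|\psi_{t'}\|_{C^1}\le e^{C\|\kappa\|_{L^1}}\|\psi\|_{C^1}$. We test \eqref{MODE} with $e^{-n^2\pi^2(t-t')}\psi_{t'}$. As $\psi_{t'}$ does not depend on $n$, the resulting identities say that the two sides of
$$
\langle g(t,s),\psi\rangle=\int_0^1K(t,s,s')\langle g(0,s'),\psi_0\rangle ds'+\int_0^t\!\!\int_0^1\sum_{i=0}^1\partial_{s'}^iK(t-t',s,s')\langle A_i(t',s'),\psi_{t'}\rangle ds'dt'
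$$
have the same coefficients on the basis $(H_n)$. For a.e. $t$, both sides belong to $L^1(0,1)$ by \eqref{KER} and \eqref{AA}, so they coincide. We take the supremum over a countable dense set of $\psi$ in the unit ball of $C^1(S_2)$ and we integrate in $s$:
$$
y(t)\le Cy(0)+C\int_0^t(t-t')^{-1/2}\big(|\kappa'-\kappa|+|\kappa|\,y\big)(t')\,dt'.
$$
By the Hardy-Littlewood-Sobolev inequality, convolution with $t^{-1/2}$ maps $L^{4/3}$ to $L^4$. With H\"older's inequality, this gives for $t_1\le t_2\le t$:
$$
\|y\|_{L^4(0,t_2)}\le C_0\Big(y(0)+\|\kappa'-\kappa\|_{L^{4/3}(0,t)}+\|\kappa\|_{L^2}\|y\|_{L^4(0,t_1)}+\|\kappa\|_{L^2(t_1,t_2)}\|y\|_{L^4(t_1,t_2)}\Big).
$$
All these norms are finite because $y\le2$. We cut $[0,t]$ into at most $1+4C_0^2\|\kappa\|_{L^2}^2$ intervals on which $C_0\|\kappa\|_{L^2(t_1,t_2)}\le1/2$. On each of them the last term is absorbed, and \eqref{LIP} follows by induction.
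\end{proof}

We turn to the functional \eqref{FREE}. Since $\alpha<1$, $Z$ is concave on non negative functions. Thus $G$ is convex and homogeneous of degree one. The inequality $|y^\alpha-z^\alpha|\le|y-z|^\alpha$ shows that $\EE$ is continuous on $\PP$ for the $L^1$ norm, hence weakly lower semicontinuous. If $F$ is a probability density on $S_2$, then $0\le Z\le1$ and
$$
\epsilon G(F)\ge1-Z^\alpha=\frac1{4\pi}\int_{S_2}\big(1-\alpha+4\pi\alpha F-(4\pi F)^\alpha\big)d\mu .
$$
Since $1-\alpha+\alpha y-y^\alpha\ge c(\sqrt y-1)^2$ for $y\ge0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{PIN}
c\Big\|F-\frac1{4\pi}\Big\|_{L^1(S_2)}^2\le G(F)\le\frac1\epsilon .
\end{equation}

\begin{lemma}\label{EXH}
For any $F_0\in\PP$ and $\kappa\in\KK$, there is a unique homogeneous solution with $F(0)=F_0$. The map $(F_0,\kappa)\mapsto F(t)$ is continuous from $\PP\times\KK$ to $L^1(Q)$ with its weak topology. There is a constant $C_1$, depending only on $\epsilon$, such that for all $\theta\in[0,1]$ and $t\le T$:
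\begin{equation}\label{FEN}
e^{\theta t/2}\EE(F(t))\le(1+\theta)\EE(F_0)+\int_0^te^{\theta t'/2}\big(\kappa:\sigma(F)+C_1\theta|\kappa|^2\big)dt'.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{STAB}. Assume first that $\kappa$ is continuous and that $F_0$ is smooth, positive and equal to $1/4\pi$ at $s=0,1$. Let $U(t,t')$ be the solution operator of $\partial_tg+\partial_u\cdot(\G g)=0$, which is bounded on $C^1(S_2)$. We set $f=F-1/4\pi$ and $b=\epsilon\kappa:\lambda(F)$. By \eqref{DIVG}, the problem can be written as
\begin{equation}\label{DUH}
f(t)=\int_0^1K(t)U(t,0)f_0\,ds'+\int_0^t\!\!\int_0^1U(t,t')\Big[K(t-t')\Big(\frac3{4\pi}+\epsilon F\Big)\kappa:u\otimes u+\partial_{s'}K(t-t')\,bF\Big]ds'dt'.
\end{equation}
By \eqref{KER}, the contraction principle gives a local solution, continuous in $(t,s)$ with values in $C^1(S_2)$. Then $\partial_tf-\partial_s^2f$ is the sum of a bounded function and of the $s$ derivative of a bounded function. So $f$ belongs to $L^2_t(H^1_0(0,1;L^2(S_2)))$ and $\partial_tf$ to the dual space, which justifies the computations below.

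The function $z=\int_{S_2}f\,d\mu$ solves $\partial_tz-\partial_s^2z+\partial_s(bz)=0$ with zero data, hence $z=0$. Next,
$$
\partial_tF-\partial_s^2F+b\,\partial_sF+\G\cdot\partial_uF=\big((3+\epsilon)\kappa:u\otimes u-\partial_sb\big)F
$$
has bounded coefficients, so $F$ has a positive lower bound by the weak maximum principle. Therefore $F(t)\in\PP$ and $|b|,|\partial_sb|\le\epsilon|\kappa|$. With this bound \eqref{DUH} is a linear Volterra equation with an integrable kernel, and the solution extends to $[0,T]$.

Let $R\ge1$ and $\Lambda(t)=R\exp\big((3+2\epsilon)\int_0^t|\kappa|\big)$. Then $Y=F-\Lambda$ is negative at $s=0,1$ and satisfies
$$
\partial_tY-\partial_s^2Y+\partial_s(bY)+\partial_u\cdot(\G Y)\le\epsilon Y\kappa:u\otimes u .
$$
We multiply by a regularization of $1_{\{Y>0\}}$ and integrate. The transport terms disappear and we get
\begin{equation}\label{EQI}
\int_Q(F(t)-\Lambda(t))_+\le e^{\epsilon\|\kappa\|_{L^1}}\int_Q(F_0-R)_+ .
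\end{equation}

We now prove \eqref{FEN}. The derivative of $G$ is $G'(F)=\epsilon^{-1}\big(1-Z^{1-\alpha}(4\pi F)^{\alpha-1}\big)$, which vanishes at $s=0,1$. By \eqref{DIVG} and the choice of $\alpha$:
$$
\int_{S_2}F^{\alpha-1}\big(\epsilon F\kappa:u\otimes u-\partial_u\cdot(\G F)\big)d\mu=\Big(3+\epsilon-\frac3\alpha\Big)\int_{S_2}F^\alpha\kappa:u\otimes u\,d\mu=0 .
$$
By homogeneity, $\int_{S_2}G'(F)\partial_s(bF)\,d\mu=\partial_s(bG)$. We test the equation with $\omega G'(F)$, where $\omega=1+\theta s(1-s)$, and we use the convexity of $G$ in the diffusion term:
$$
\frac d{dt}\int_0^1\omega G\,ds\le\int_0^1(\omega''+b\omega')G\,ds+\int_Q\omega F\kappa:u\otimes u .
$$
Since $\kappa$ is trace free, \eqref{PIN} bounds the right-hand side by
$$
-2\theta\EE+\kappa:\sigma(F)+C\theta|\kappa|\EE^{1/2}\le-\theta\EE+\kappa:\sigma(F)+C_1\theta|\kappa|^2 .
$$
As $1\le\omega\le1+\theta\le2$, this gives \eqref{FEN}.

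In the general case, we approximate $(F_0,\kappa)$ in $\PP\times\KK$ by data of the above type. By \eqref{EQI}, the solutions $F^j(t)$ are equi-integrable, uniformly in $j$ and $t$. By \eqref{HOM}, they are weakly equicontinuous in $t$. Up to a subsequence, $F^j(t)\rightharpoonup F(t)$ in $L^1(Q)$ for every $t$. The functions $\lambda(F^j(t))$ are $1$-Lipschitz in $s$, so they converge uniformly, and we can pass to the limit in \eqref{HOM}. Inequalities \eqref{FEN} and \eqref{EQI} persist by lower semicontinuity. The same compactness argument, together with uniqueness, proves the continuous dependence.
\end{proof}

\section{A compactness result.}\label{S4}

We write $\UU=\,]0,T[\times\T$. We use the following result of DiPerna and Lions \cite{DL}. A divergence free field $w\in L^2(0,T;H^1(\T))$ has a unique flow made of a.e. invertible, measure preserving maps of $\T$. If such fields are bounded in this space and converge in $L^1(\UU)$, their flows converge in measure.

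To include the diffusion, let $W$ be a Brownian motion in $\R^3$, defined on the Wiener space $\mathcal W$, with expectation $\E$. For $\eta\ge0$, the {\it flow of $(w,\eta)$} is the solution of
$$
X(t,a)=a+\int_0^tw(t',X(t',a))\,dt'+\sqrt{2\eta}\,W_t .
$$
As in \cite{LL}, it is defined path by path: $X-\sqrt{2\eta}\,W$ is the flow of $w(t,\cdot+\sqrt{2\eta}\,W_t)$. It is measurable in $W$ by stability and adapted by uniqueness. For Theorem \ref{TH1} only $\eta=0$ is needed, and nothing is random.

For $g=g(t,x)$ and $\Gamma=\Gamma(t,a,W)$, we set
$$
g^X(t,a)=g(t,X(t,a)),\qquad X_\#\Gamma(t,x)=\E\,\Gamma\big(t,X(t,\cdot)^{-1}(x),W\big).
$$
The first map is an isometry from $L^r(\UU)$ to $L^r(\UU\times\mathcal W)$. The second one is its adjoint and a left inverse. If $X_n\to X$ in measure, the density of continuous functions gives
\begin{equation}\label{COMP}
g^{X_n}\to g^X\ \text{ in }L^r\qquad\text{for all }g\in L^r(\UU),\ 1\le r<\infty .
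\end{equation}

We consider a family of operators $\Sigma_a$, $a\in\T$, from $\KK$ to the square integrable matrix valued functions on $]0,T[$, such that $a\mapsto\Sigma_a\kappa$ is measurable for each $\kappa$. The operator $\Sigma_a$ gives the stress of the particle issued from $a$. We assume that, for a.e. $a$:
\begin{itemize}
\item[(H1)] $\|\Sigma_a\kappa\|_{L^2}^2\le C(\beta(a)+\|\kappa\|_{L^2}^2)$ and $\int_0^t\kappa:\Sigma_a\kappa\ge-\beta(a)$ for all $\kappa$ and $t\le T$, where $\beta\in L^1(\T)$ and $C$ does not depend on $a$.
\item[(H2)] If $\kappa_j$ and $\kappa_j'$ are bounded in $\KK$ and $\kappa_j-\kappa_j'\to0$ in $L^1$, then $\Sigma_a\kappa_j-\Sigma_a\kappa_j'\to0$ in $L^1$.
\item[(H3)] Let $\kappa\in\KK$ and $t_1\in[0,T[$. If $t_2>t_1$ is close enough to $t_1$, then for all $\kappa'\in\KK$ equal to $\kappa$ on $]0,t_1[$:
\begin{equation}\label{MON}
\int_{t_1}^{t_2}(\kappa'-\kappa):(\Sigma_a\kappa'-\Sigma_a\kappa)\,dt\ge-\frac\nu2\int_{t_1}^{t_2}|\kappa'-\kappa|^2dt .
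\end{equation}
\end{itemize}
No uniformity in $a$, $\kappa$ or $t_1$ is required in (H3). If $\kappa$ is a function of $(t,a,W)$, we denote by $\Sigma\kappa$ the function obtained by applying $\Sigma_a$ to $\kappa(\cdot,a,W)$. The stress field associated with $(w,\eta)$ is
$$
\sigma[w,\eta]=X_\#\Sigma\big((\nabla w)^X\big),\qquad X\text{ the flow of }(w,\eta).
$$

\begin{lemma}\label{MEAS}
Let $\kappa_n$ and $\kappa_n'$ be trace free and bounded in $L^2(\UU\times\mathcal W)$, with $\kappa_n-\kappa_n'\to0$ in $L^1$. Then $\Sigma\kappa_n-\Sigma\kappa_n'$ is bounded in $L^2$ and tends to $0$ in $L^1$.
\end{lemma}

\begin{proof}
The bound comes from (H1), so it is enough to prove convergence in measure. Let $\varpi(a,R,\delta)$ be the supremum of $\|\Sigma_a\kappa-\Sigma_a\kappa'\|_{L^1}$ for $\|\kappa\|_{L^2},\|\kappa'\|_{L^2}<R$ and $\|\kappa-\kappa'\|_{L^1}<\delta$. By (H2), this supremum can be taken on a countable set, and it tends to $0$ with $\delta$ for a.e. $a$, hence in measure. By Chebyshev's inequality, $\kappa_n(\cdot,a,W)$ and $\kappa_n'(\cdot,a,W)$ satisfy these three constraints outside a set of $(a,W)$ of measure at most $CR^{-2}+o(1)$. We let $n\to\infty$, then $\delta\to0$, then $R\to\infty$.
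\end{proof}

In the rest of this section, $j_n$ are even probability measures on $\T$ whose supports shrink to $\{0\}$. The Dirac mass is allowed. We consider a sequence $v_n$, bounded in $L^\infty(0,T;\mathbb H)\cap L^2(0,T;\mathbb V)$, such that
\begin{equation}\label{APP}
\partial_tv_n+\dv(v_n\otimes w_n)-\nu\Delta v_n+\nabla p_n=\dv(j_n*\sigma_n)\ \text{ in }]0,T[\times\Omega,\qquad w_n=j_n*v_n,
\end{equation}
where $\sigma_n$ is bounded in $L^2(\UU)$. By the Aubin-Lions lemma, we may assume that $v_n$ and $w_n$ tend to some $v$ in $L^2(\UU)$, and that $\sigma_n\rightharpoonup\sigma$ in $L^2(\UU)$. Since $v_n$ is bounded in $L^{10/3}(\UU)$, we have $v_n\otimes w_n\to v\otimes v$ in $L^{3/2}(\UU)$, and $(v,\sigma)$ satisfies \eqref{NS}.

We will often use the following elementary fact:
\begin{equation}\label{VIT}
\text{if $|k_n|^2$ is equi-integrable, $r_n$ is bounded in $L^2$ and $r_n\to0$ in measure, then $k_nr_n\to0$ in $L^1$.}
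\end{equation}

\begin{lemma}\label{EUL}
Up to a subsequence, there are trace free fields $k_n\rightharpoonup0$ in $L^2(\UU)$, with $|k_n|^2$ equi-integrable, such that $\nabla w_n-\nabla v-k_n\to0$ in $L^1(\UU)$ and
\begin{equation}\label{LOC}
\limsup_{n\to\infty}\int_\UU\Theta\,\big(\nu|k_n|^2+k_n:\sigma_n\big)\le0\qquad\text{for all }\Theta\in L^\infty(\UU),\ \Theta\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
A bounded sequence of $L^2(\UU)$ has a subsequence which is the sum of a sequence with equi-integrable squares and of a sequence tending to $0$ in measure (see \cite{FMP}). We split $\sigma_n-\sigma=g_n+r_n$ in this way. Then $r_n\to0$ in $L^{3/2}$ and $g_n\rightharpoonup0$ in $L^2$.

For a matrix field $A$, let $\RR A=\nabla z$, where $z$ solves on the whole torus
$$
\partial_tz-\nu\Delta z+\nabla p=\dv A,\qquad\dv z=0,\qquad z(0)=0 .
$$
By the maximal regularity of the heat equation and the boundedness of the Leray projector, $\RR$ is bounded on $L^r(\UU)$ for $1<r<\infty$. We set
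$$
\RR_nA=j_n*j_n*\RR A,\qquad k_n=1_\Omega\,\RR_ng_n .
$$
Then $k_n$ is trace free and $k_n\rightharpoonup0$. Uniformly in $n$, $g_n$ is the sum of a bounded function and of an arbitrarily small function of $L^2$. The bounds of $\RR$ on $L^4$ and $L^2$ thus show that $|k_n|^2$ is equi-integrable.

Let $z_n$ be the Stokes solution associated with
$$
A_n=j_n*\sigma_n-\sigma-v_n\otimes w_n+v\otimes v .
$$
We have $A_n-j_n*g_n\to0$ in $L^{3/2}$. In particular $A_n\rightharpoonup0$, and $z_n\to0$ in $L^{3/2}$ by the Aubin-Lions lemma. So the divergence free field $y_n=v_n-v-z_n$ tends to $0$ in $L^{3/2}$. Its curl solves the homogeneous heat equation in $]0,T[\times\Omega$, hence tends to $0$ there locally uniformly with all its derivatives. Since $-\Delta y_n=\curl\curl y_n$, interior elliptic estimates give $\nabla y_n\to0$ in $L^{3/2}_{loc}(]0,T[\times\Omega)$. After convolution with $j_n$, we find that $\nabla w_n-\nabla v-k_n\to0$ in $L^1_{loc}(]0,T[\times\Omega)$, and then in $L^1(]0,T[\times\Omega)$ because of the $L^2$ bound. Outside $\Omega$, $\nabla v$ and $k_n$ vanish a.e., and
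$$
\int_0^T\!\!\int_{\T\setminus\Omega}|\nabla w_n|\le\int_\UU|\nabla v_n|\,1_\Omega\,(j_n*1_{\T\setminus\Omega})\to0 .
$$

It remains to prove \eqref{LOC}. By \eqref{VIT} and $k_n\rightharpoonup0$, we may replace $\sigma_n$ by $g_n$. The integrand is then equi-integrable and vanishes outside $\Omega$, so we may take $\Theta=\phi^2$ with $\phi\in C_c^\infty(]0,T[\times\Omega)$. Extend $g_n$ by zero to $\R\times\T$. The operator $\RR$ is the Fourier multiplier with symbol
$$
m(\zeta)A=-\frac{(P_\xi A\xi)\otimes\xi}{i\xi_0+\nu|\xi|^2},\qquad\zeta=(\xi_0,\xi),
$$
where $P_\xi$ is the projection on $\xi^\perp$ and $m=0$ for $\xi=0$. One has $\mathrm{Re}(mA:\overline A)=-\nu|mA|^2$. The symbol of $\RR_n$ is $m_n=\hat j_n^{\,2}m$, with $0\le\hat j_n^{\,2}\le1$. Hence
\begin{equation}\label{PLA}
\int_{\R\times\T}\Big(\nu|\RR_n(\phi g_n)|^2+\RR_n(\phi g_n):\phi g_n\Big)\le0 .
\end{equation}
We claim that $\RR_n(\phi g_n)-\phi\RR_ng_n\to0$ in $L^2$; the argument is that of Tartar's commutation lemma \cite{Tar}. The norm of this difference is at most
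$$
C\int|\hat\phi(\zeta')|\,\big\|\big(m_n(\cdot+\zeta')-m_n\big)\hat g_n\big\|_{L^2}\,d\zeta' .
$$
Fix $\zeta'$. The function $m$ is bounded, continuous away from the origin and invariant under $(\xi_0,\xi)\mapsto(c^2\xi_0,c\xi)$. So $m(\zeta+\zeta')-m(\zeta)\to0$ as $|\zeta|\to\infty$. Moreover $\hat j_n(\xi+\xi')-\hat j_n(\xi)\to0$ uniformly in $\xi$, and $\hat g_n\to0$ in $L^2_{loc}$. The inner norm therefore tends to $0$, and the claim follows by dominated convergence. With \eqref{PLA}, it gives \eqref{LOC}.
\end{proof}

\begin{theorem}\label{CPT}
Assume (H1)--(H3), and that $\sigma_n=\sigma[w_n,\eta_n]$ in \eqref{APP}, with $\eta_n\to0$. Then, up to a subsequence, $\nabla w_n\to\nabla v$ and $\sigma_n\to\sigma[v,0]$ in $L^1(\UU)$.
\end{theorem}

\begin{proof}
Notice that the $L^2$ bound on $\sigma_n$ follows from (H1). Let $X_n$ and $X$ be the flows of $(w_n,\eta_n)$ and $(v,0)$. For each path, $w_n(t,\cdot+\sqrt{2\eta_n}\,W_t)\to v$ in $L^2(\UU)$, so $X_n\to X$ in measure. With $k_n$ given by Lemma \ref{EUL}, we set
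$$
\kappa_n=(\nabla w_n)^{X_n},\qquad\kappa=(\nabla v)^X,\qquad\ell_n=k_n^{X_n}.
$$
The function $\kappa$ is not random. By \eqref{COMP}, $\kappa_n-\kappa-\ell_n\to0$ in $L^1$. Since $|\ell_n|^2$ is equi-integrable, we may assume that $\E|\ell_n|^2\rightharpoonup Y$ in $L^1(\UU)$. We show that $Y=0$.

Let $t_1(a)$ be the largest $t\le T$ such that $\int_0^tY(t',a)\,dt'=0$, and suppose that $t_1<T$ on a set of positive measure. For a rational $t_2<T$, let $S$ be the set of $a$ such that $t_1(a)<t_2$ and \eqref{MON} holds on $]t_1(a),t_2[$ for $\kappa(\cdot,a)$ and for all admissible $\kappa'$. This set is measurable. Indeed, by (H1) and (H2) both sides of \eqref{MON} are continuous in $\kappa'$, so it is enough to take $\kappa'=\kappa+1_{\{t>t_1\}}\ell$ with $\ell$ in a countable dense subset of $\KK$. By (H3), we can choose $t_2$ so that $S$ has positive measure. The definition of $t_1$ then gives
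\begin{equation}\label{POS}
\int_{\mathcal O}Y>0,\qquad\text{where }\ \mathcal O=\{(t,a):\ a\in S,\ t_1(a)<t<t_2\}.
\end{equation}

Let $\kappa_n'=\kappa+1_{\{t>t_1\}}\ell_n$. Since $1_{\{t<t_1\}}\ell_n\to0$ in $L^2$, we have $\kappa_n-\kappa_n'\to0$ in $L^1$. By Lemma \ref{MEAS}, $\Sigma\kappa_n-\Sigma\kappa_n'\to0$ in $L^1$. We apply \eqref{LOC} to the function $\Theta$ defined by $\Theta^X=1_{\mathcal O}$. By the definition of $\sigma_n$, the integral in \eqref{LOC} equals
$$
\E\int_\UU\Theta^{X_n}\big(\nu|\ell_n|^2+\ell_n:\Sigma\kappa_n\big).
$$
By \eqref{COMP} and \eqref{VIT}, we may replace $\Theta^{X_n}$ by $1_{\mathcal O}$ and $\Sigma\kappa_n$ by $\Sigma\kappa_n'$. Hence
\begin{equation}\label{UP}
\nu\int_{\mathcal O}Y+\limsup_{n\to\infty}\E\int_{\mathcal O}\ell_n:\Sigma\kappa_n'\le0 .
\end{equation}
On the other hand, \eqref{MON} applies to $\kappa_n'$ for each $a\in S$ and each path, so that
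\begin{equation}\label{LOW}
\E\int_{\mathcal O}\ell_n:\Sigma\kappa_n'\ge\E\int_{\mathcal O}\ell_n:\Sigma\kappa-\frac\nu2\,\E\int_{\mathcal O}|\ell_n|^2 .
\end{equation}
Write $1_{\mathcal O}\Sigma\kappa=g^X$ with $g\in L^2(\UU)$. By \eqref{COMP}, the first term on the right is $\int_\UU k_n:g+o(1)$, which tends to $0$. Inequalities \eqref{UP} and \eqref{LOW} give $\frac\nu2\int_{\mathcal O}Y\le0$, in contradiction with \eqref{POS}.

Thus $Y=0$ and $k_n\to0$ in $L^2$. It follows that $\nabla w_n\to\nabla v$ and $\kappa_n\to\kappa$ in $L^1$. Finally,
$$
\sigma_n-\sigma[v,0]=(X_n)_\#\big(\Sigma\kappa_n-\sigma[v,0]^{X_n}\big)
$$
tends to $0$ in $L^1$, by Lemma \ref{MEAS}, \eqref{COMP} and the identity $\sigma[v,0]^X=\Sigma\kappa$.
\end{proof}

\section{Proof of the existence result. Return to equilibrium.}\label{S5}

We first solve the regularized problem.

\begin{lemma}\label{REG}
Assume (H1) and (H2). Let $j_n$ be smooth, $\eta\ge0$ and $v_0\in\mathbb H$. Then \eqref{APP}, with $\sigma_n=\sigma[w_n,\eta]$, has a solution $v_n\in C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$ such that $v_n(0)=v_0$ and
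\begin{equation}\label{KIN}
\frac12\frac d{dt}\|v_n\|_{L^2}^2+\nu\|\nabla v_n\|_{L^2}^2=-\int_\T\nabla w_n:\sigma_n .
\end{equation}
It is bounded in these spaces independently of $j_n$.
\end{lemma}

\begin{proof}
Let $\bar v\in L^2(0,T;\mathbb H)$ and $w=j_n*\bar v\in L^2(0,T;C^2(\T))$. Replacing $w_n$ by $w$ and $\sigma_n$ by $\sigma[w,\eta]$ in \eqref{APP}, we get a linear problem. It has a unique solution $\mathscr T\bar v\in L^2(0,T;\mathbb V)\cap H^1(0,T;\mathbb V')$ with datum $v_0$. By (H1) and the Aubin-Lions lemma, $\mathscr T$ maps bounded sets of $L^2(0,T;\mathbb H)$ to relatively compact sets. If $\bar v^i\to\bar v$, the flows converge uniformly and the velocity gradients converge in $\KK$ along each trajectory. The stresses then converge weakly in $L^2$ by Lemma \ref{MEAS}, so $\mathscr T$ is continuous.

Let $v=\vartheta\mathscr Tv$ with $\vartheta\in[0,1]$, and let $\kappa=(\nabla w)^X$. The energy identity and (H1) give
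$$
\frac12\|v(t)\|_{L^2}^2+\nu\int_0^t\|\nabla v\|_{L^2}^2=\frac{\vartheta^2}2\|v_0\|_{L^2}^2-\vartheta\,\E\int_\T\int_0^t\kappa:\Sigma\kappa\le\frac12\|v_0\|_{L^2}^2+\|\beta\|_{L^1}.
$$
The Leray-Schauder theorem provides a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Extend $F_0$ by $1/4\pi$ outside $\Omega$. Let $\Sigma_a\kappa=\sigma(F)$, where $F$ is the homogeneous solution with gradient $\kappa$ and datum $F_0(a)$. It is measurable in $a$ by Lemma \ref{EXH}. Hypothesis (H1) holds with $\beta=1+1/\epsilon$, by $|\sigma|\le1$ and \eqref{FEN} with $\theta=0$. Hypothesis (H2) follows from \eqref{LIP} and interpolation. If $\kappa'=\kappa$ on $]0,t_1[$, then \eqref{LIP} also gives
$$
\Big|\int_{t_1}^{t_2}(\kappa'-\kappa):(\Sigma_a\kappa'-\Sigma_a\kappa)\Big|\le C\|\kappa'-\kappa\|_{L^{4/3}(t_1,t_2)}^2\le C\sqrt{t_2-t_1}\,\|\kappa'-\kappa\|_{L^2(t_1,t_2)}^2,
$$
with $C$ independent of $\kappa'$. This proves (H3).

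Let $v_n$ be given by Lemma \ref{REG} on $[0,n]$, with $\eta=0$ and with smooth kernels $j_n$. By Theorem \ref{CPT} and a diagonal extraction, $v_n$ converges to a solution $v$ of \eqref{NS} on $\R_+$ with $\sigma=\sigma[v,0]$. Let $X$ be the flow of $v$, let $\hat F(\cdot,a)$ be the homogeneous solution with gradient $(\nabla v)^X(\cdot,a)$ and datum $F_0(a)$, and let $F=X_\#\hat F$. Then $F$ takes its values in $\PP$ and $\sigma=\sigma(F)$. Since $\dv(1_\Omega v)=\dv v=0$, the uniqueness theorem of \cite{DL} for the transport equation shows that $X$ preserves $\Omega$ up to a null set. For $\phi$ as in \eqref{WDE} and for a.e. $a$, equation \eqref{HOM} gives
$$
\frac d{dt}\int_Q\hat F\,\phi^X=\Big[\int_QF(\partial_t\phi+v\cdot\nabla_x\phi)+\mathcal A(\nabla v,F,\phi)\Big]^X .
$$
Integrating in $t$ and in $a\in\Omega$, we obtain \eqref{WDE}.

Since $|\sigma_n|\le1$, Theorem \ref{CPT} implies that $\nabla w_n:\sigma_n\to\nabla v:\sigma$ in $L^1(\UU)$ for all $T$. We multiply \eqref{KIN} by $e^{\theta t/2}$, integrate and pass to the lower limit. We then add \eqref{FEN}, written for $\hat F(\cdot,a)$ and integrated in $a$. The powers of the stress cancel, and for a.e. $t$:
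$$
e^{\theta t/2}E(t)+\int_0^te^{\theta t'/2}\Big((\nu-C_1\theta)\|\nabla v\|_{L^2}^2-\frac\theta4\|v\|_{L^2}^2\Big)dt'\le(1+\theta)E_0 .
$$
For $\theta=0$, this is the energy inequality. Under the assumptions of the second item, $v$ satisfies the Poincar\'e inequality (on the torus its mean is conserved). The integrand is then non negative for $\theta>0$ small enough, and we get the decay with $\gamma=\theta/2$.
\end{proof}

\section{Some results on the homogeneous FENE equation.}\label{S6}

We now check (H1)--(H3) for the FENE model, whose stress is not bounded. Let $\kappa\in\KK$. For $h_0\in L^2_M$, the problem
\begin{equation}\label{HFE}
\frac d{dt}\int_Bh\phi M+\int_B(\nabla h-h\,\kappa q)\cdot\nabla\phi\,M=0\quad\forall\phi\in H^1_M,\qquad h(0)=h_0,
\end{equation}
has a unique solution in $C([0,T];L^2_M)\cap L^2(0,T;H^1_M)$. This follows from the Galerkin method and the estimate $\frac d{dt}\|h\|_{L^2_M}^2+\|\nabla h\|_{L^2_M}^2\le|\kappa|^2\|h\|_{L^2_M}^2$. The negative part of $h$ obeys the same estimate, so positivity is preserved, and so is the mass. Hence $h_0\mapsto h(t)$ is a contraction for the norm of $L^1_M$. We extend it by continuity to $L^1_M$, and we still call $h\in C([0,T];L^1_M)$ the solution.

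In this section we fix $h_0\ge0$ with $\rho(h_0)=1$ and $\HH(h_0)<\infty$. For $r\in\,]0,1[$ and $y\in W^{1,1}_M$, we have
\begin{equation}\label{CUT}
|\tau(y)|\le\int_{|q|>r}|\nabla y|M+C_r\|y\|_{L^1_M}.
\end{equation}
To see this, insert in \eqref{KR} a function of $C_c^\infty(B)$ equal to $1$ for $|q|\le r$, and integrate by parts in the corresponding term. Since a bound on $\HH$ implies equi-integrability, we also have, for any $A>0$:
\begin{equation}\label{TAIL}
\varsigma_A(r):=\sup\Big\{\int_{|q|>r}hM:\ h\ge0,\ \rho(h)=1,\ \HH(h)\le A\Big\}\to0\quad\text{as }r\to1 .
\end{equation}

\begin{lemma}\label{FE1}
The solution $h$ satisfies \eqref{HFE} for $\phi\in C^1(\overline B)$, and for all $t\le T$:
\begin{align}
\HH(h(t))+\int_0^t\II(h)&\le\HH(h_0)+\int_0^t\kappa:\tau(h),\label{ENT}\\
\HH(h(t))+\frac12\int_0^t\II(h)&\le\HH(h_0)+\frac12\int_0^t|\kappa|^2 .\label{ENB}
\end{align}
If $\kappa_j\rightharpoonup\kappa$ in $\KK$, then $h_j\to h$ in $L^1(0,T;L^1_M)$ and $\tau(h_j)\to\tau(h)$ in $L^1(0,T)$. Finally, $\int_0^t\II(h)\to0$ as $t\to0$, uniformly for $\kappa$ in a bounded subset of $\KK$.
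\end{lemma}

\begin{proof}
For $h_0\in L^2_M$, we test \eqref{HFE} with $\log(h+\delta)$ and let $\delta\to0$. This gives \eqref{ENT}, and then \eqref{ENB} by \eqref{TAU}. In general we approximate $h_0$ by $\min(h_0,i)$, normalized to have mass one. The initial entropies converge, and the solutions converge in $C([0,T];L^1_M)$. By \eqref{ENB} and the Cauchy-Schwarz inequality, their gradients are equi-integrable. So the gradients converge weakly in $L^1(0,T;L^1_M)$ and the stresses converge weakly in $L^2(0,T)$. This proves the first assertions.

Let $\kappa_j\rightharpoonup\kappa$. If $h_0\in L^2_M$, the $L^2_M$ estimate and the Aubin-Lions lemma on compact subsets of $B$ show that $h_j$ is relatively compact in $L^1(0,T;L^1_M)$. It is also relatively compact in $C([0,T];L^2_M\text{ weak})$, which allows us to pass to the limit in \eqref{HFE}. By uniqueness, $h_j\to h$. The contraction property extends this convergence to $h_0\in L^1_M$. By \eqref{CUT} and \eqref{ENB}, for some $A$:
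$$
|\tau(h_j)-\tau(h)|\le\varsigma_A(r)^{1/2}\big(\II(h_j)^{1/2}+\II(h)^{1/2}\big)+C_r\|h_j-h\|_{L^1_M}.
$$
We integrate in time and let $j\to\infty$, then $r\to1$.

Last, let $\|\kappa\|_{L^2}\le L$. From \eqref{ENT}, \eqref{ENB} and \eqref{CUT}, with constants depending on $L$ and $h_0$:
$$
\int_0^t\II(h)\le\HH(h_0)-\HH(h(t))+C\varsigma_A(r)^{1/2}+C_r\sqrt t .
$$
By \eqref{HFE}, $|\int_B(h(t)-h_0)\phi M|\le C\sqrt t\,\|\phi\|_{C^1}$. So $h(t)\rightharpoonup h_0$ in $L^1_M$ as $t\to0$, uniformly in $\kappa$, and $\liminf_{t\to0}\inf_\kappa\HH(h(t))\ge\HH(h_0)$. We let $t\to0$, then $r\to1$.
\end{proof}

In the next lemma, large perturbations of $\kappa$ are handled by the entropy inequality. Bounded ones are handled by a comparison of two solutions, which is a variant of the relative entropy computation of \cite{JLLO}.

\begin{lemma}\label{FE2}
Let $\kappa\in\KK$. There exists $t_0>0$ such that, for all $t\le t_0$ and all $\kappa'\in\KK$, the solutions $h$ and $h'$ issued from $h_0$ satisfy
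$$
J:=\int_0^t(\kappa'-\kappa):\big(\tau(h')-\tau(h)\big)\ge-\frac\nu2N,\qquad\text{where }N=\int_0^t|\kappa'-\kappa|^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{ENT} for $h'$ and by \eqref{TAU}:
\begin{align*}
-J&=-\int_0^t\kappa':\tau(h')+\int_0^t\kappa:\tau(h')+\int_0^t(\kappa'-\kappa):\tau(h)\\
&\le\HH(h_0)+\int_0^t\big(|\kappa|\,\II(h')^{1/2}-\II(h')\big)+\sqrt N\,\|\tau(h)\|_{L^2}\le C(1+\sqrt N),
\end{align*}
where $C$ depends only on $h_0$ and $\kappa$. This proves the result, for any $t$, when $N$ exceeds some $N_0$.

Assume now $N\le N_0$. We may take $\kappa'=\kappa$ after time $t$, so that $\kappa'$ lies in a fixed ball of $\KK$ and the entropies of $h$ and $h'$ are bounded by a fixed $A$. For $\delta\in\,]0,1[$, we set
$$
m=h+h'+2\delta,\qquad z=\frac{h'-h}m,\qquad e=\int_Bmz^2M,\qquad D=\int_Bm|\nabla z|^2M .
$$
Notice that $|z|\le1$ and $e(0)=0$. The derivatives of $mz^2$ with respect to $h'$ and $h$ are $2z-z^2$ and $-2z-z^2$. If $h_0\in L^2_M$, we can use them as test functions in the two equations. Since $h'+\delta=m(1+z)/2$ and $h+\delta=m(1-z)/2$, we obtain
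$$
\frac{de}{dt}+2D=\int_B\Big[m(1-z^2)(\kappa'-\kappa)-2\delta(1-z)\kappa'+2\delta(1+z)\kappa\Big]q\cdot\nabla z\;M .
$$
As $m\ge2\delta$, the right-hand side is at most $C\big(|\kappa'-\kappa|+\sqrt\delta(|\kappa|+|\kappa'|)\big)\sqrt D$. Hence
\begin{equation}\label{REL}
\sup_{[0,t]}e+\int_0^tD\le C(N+\delta).
\end{equation}
This extends to our $h_0$ by the approximation used in Lemma \ref{FE1}. Indeed, along a subsequence $m$ and $z$ converge a.e. and $\nabla z$ converges weakly in $L^2(0,T;L^2_M)$, so the left-hand side is lower semicontinuous.

We apply \eqref{CUT} to $h'-h=mz$. Using $\nabla(mz)=m\nabla z+z\nabla m$ and $\int_Bm^{-1}|\nabla m|^2M\le\II(h)+\II(h')$, we get
$$
|\tau(h')-\tau(h)|^2\le C\big(\varsigma_A(r)+\delta\big)D+C\big(\II(h)+\II(h')+C_r^2\big)e .
$$
We integrate in time, use \eqref{REL} and let $\delta\to0$:
$$
\int_0^t|\tau(h')-\tau(h)|^2\le CN\Big(\varsigma_A(r)+\int_0^t\big(\II(h)+\II(h')\big)+C_r^2t\Big).
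$$
We choose $r$ by \eqref{TAIL}, and then $t_0$ by the last assertion of Lemma \ref{FE1}, so that the right-hand side is at most $\nu^2N/4$. The Cauchy-Schwarz inequality gives $|J|\le\nu N/2$.
\end{proof}

\section{Proof of the results on the FENE system.}\label{S7}

Let $h_0$ be as in Theorem \ref{TH2}, extended by zero outside $\Omega$. We set $\Sigma_a\kappa=\tau(h)$, where $h$ solves \eqref{HFE} with datum $h_0(a)$. The equation is linear and $\rho(h_0)$ is bounded, so the results of Section \ref{S6} apply after normalization (Lemma \ref{FE2} holds for every value of $\nu$). Hypothesis (H1), with $\beta=\HH(h_0)$, follows from \eqref{TAU}, \eqref{ENT} and \eqref{ENB}. Hypothesis (H2) follows from Lemma \ref{FE1}, since $\kappa_j$ and $\kappa_j'$ have the same weak limits. Hypothesis (H3) is Lemma \ref{FE2} applied from time $t_1$, at which the entropy is finite.

Let $X$ be the flow of a pair $(w,\eta)$. Let $\hat h(\cdot,a,W)$ solve \eqref{HFE} with gradient $(\nabla w)^X$ and datum $h_0(a)$, and set
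$$
h[w,\eta]=X_\#\hat h .
$$
Then $\rho(h[w,\eta])$ is bounded and $\tau(h[w,\eta])=\sigma[w,\eta]$. By \eqref{ENT} and Jensen's inequality:
\begin{equation}\label{JEN}
\int_\T\HH(h[w,\eta])(t)+\int_0^t\!\!\int_\T\II(h[w,\eta])\le\int_\T\HH(h_0)+\int_0^t\!\!\int_\T\nabla w:\sigma[w,\eta].
\end{equation}
Moreover $h[w,\eta]$ satisfies \eqref{WFE} on $\T$, with velocity $w$. It is enough to check this for $\phi=\phi_1(t,x)\phi_2(q)$. The process $\int_B\hat h\phi_2M$ is bounded, adapted and absolutely continuous, with derivative given by \eqref{HFE}. We apply It\^o's formula to its product with $\phi_1(t,X(t,a))$, take the expectation and integrate in $a$.

The next lemma shows that all weak solutions are of this form. As in \cite{CH}, the point is that the configurational transport does not contribute to the $L^1$ estimate.

\begin{lemma}\label{UNI}
Let $\Omega=\T$ and $\eta\ge0$. If $(v,h)$ is a weak solution of the FENE system, then $h=h[v,\eta]$.
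\end{lemma}

\begin{proof}
For two integrable functions on a measure space, set
$$
[y,g]=\inf_{\delta>0}\frac{\|y+\delta g\|_{L^1}-\|y\|_{L^1}}\delta=\int_{y\ne0}g\sgn y+\int_{y=0}|g| .
$$
This bracket is subadditive in $g$ and upper semicontinuous on $L^1\times L^1$. Let $\mathcal L=M^{-1}\dv_q(M\nabla_q\,\cdot)$, understood weakly with test functions smooth on $\overline B$.

We first forget the variable $x$. Let $y\in L^1(0,T;W^{1,1}_M)$ satisfy $\partial_ty-\mathcal Ly=g\in L^1(0,T;L^1_M)$ and $y(0)=0$. We claim that, for a.e. $t$,
\begin{equation}\label{KATO}
\|y(t)\|_{L^1_M}\le[y,g],\qquad\text{the bracket being taken on }]0,t[\times B .
\end{equation}
The equation is invariant under time translations and under rotations of $q$. By convolution and upper semicontinuity, we may thus assume that $y$ is smooth in time and in the angular variables. Then, at each time, $\mathcal Ly$ and the angular Laplacian of $y$ belong to $L^1_M$. In polar coordinates, the flux $r^2M\partial_ry$ therefore belongs to $W^{1,1}(\frac12,1;L^1(S_2))$, and it vanishes at $r=1$ by the weak formulation. Consequently
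$$
\frac1\delta\int_{|q|>1-\delta}|\partial_ry|M\to0\qquad\text{as }\delta\to0 .
$$
In the open ball, Kato's inequality \cite{Kat} gives $\sgn(y)\dv(M\nabla y)\le\dv(M\nabla|y|)$ in the sense of distributions. Testing with radial cut-off functions, we get $\int_B\sgn(y)\,\mathcal Ly\,M\le0$. Hence $\frac d{dt}\|y\|_{L^1_M}\le\int_Bg\sgn(y)M$, which proves \eqref{KATO}.

Now let $y=h-h[v,\eta]$. By \eqref{TAU}, $y\in L^\infty(\UU;L^1_M)\cap L^2(\UU;W^{1,1}_M)$. Since $k>0$, we have Hardy's inequality
$$
\int_B\frac{|y|M}{1-|q|}\le C\|y\|_{W^{1,1}_M},
$$
which is obtained by integrating $\partial_ry$ along the rays and using Fubini's theorem. So $yM\in L^2(\UU;W^{1,1}_0(B))$, and
$$
\partial_ty+v\cdot\nabla_xy-\eta\Delta_xy-\mathcal Ly=g:=-M^{-1}\dv_q\big(yM(\nabla v)q\big)\in L^1(\UU;L^1_M).
$$
Let $y_\delta$ be a mollification of $y$ in $x$. The commutator lemma of \cite{DL} states that the commutator of $v\cdot\nabla_x$ with the mollification tends to $0$ in $L^1$ when $v\in L^2(H^1)$ and $y\in L^2$. Its proof, by a uniform bound and density, is unchanged for functions with values in $L^1_M$. So $y_\delta$ solves the same equation with a right-hand side $g_\delta\to g$ in $L^1(\UU;L^1_M)$. We apply \eqref{KATO} for a.e. $x$ and integrate in $x$. With brackets on $]0,t[\times\T\times B$:
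$$
\|y_\delta(t)\|_{L^1}\le[y_\delta,-v\cdot\nabla_xy_\delta]+[y_\delta,\eta\Delta_xy_\delta]+[y_\delta,g_\delta].
$$
The $x$ derivatives of $y_\delta$ vanish a.e. on $\{y_\delta=0\}$. The first bracket is thus zero because $\dv v=0$, and the second one is non positive by Kato's inequality. In the limit, $\|y(t)\|_{L^1}\le[y,g]$. But $g=0$ a.e. on $\{y=0\}$, and
$$
\int_Bg\sgn(y)M=-\int_B\dv_q\big(|y|M(\nabla v)q\big)=0 .
$$
Therefore $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
We treat together the existence for $\eta=0$ and the limit $\eta_n\to0$. In the first case, let $v_n$ be given by Lemma \ref{REG} on $[0,n]$, let $\eta_n=0$ and $h_n=h[w_n,0]$. Adding \eqref{KIN} and \eqref{JEN}, we see that $(v_n,h_n)$ satisfies \eqref{ENF} with integrals over $\T$. In the second case, let $j_n$ be the Dirac mass, so that $w_n=v_n$. By Lemma \ref{UNI}, $h_n=h[w_n,\eta_n]$.

In both cases $v_n$ is bounded in the energy space and solves \eqref{APP} with $\sigma_n=\sigma[w_n,\eta_n]$. By Theorem \ref{CPT} and a diagonal extraction, the limit $v$ solves \eqref{NS} with $\sigma=\sigma[v,0]=\tau(h)$, where $h=h[v,0]$. Moreover $\nabla w_n\to\nabla v$ in $L^1(\UU)$ for all $T$, hence in $L^r(\UU)$ for $r<2$. We have seen that $h$ satisfies \eqref{WFE} with $\eta=0$, and it vanishes outside $\Omega$ because the flow of $v$ preserves $\Omega$.

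By Lemma \ref{FE1}, the map from $\kappa$ to the solution of \eqref{HFE} has the property (H2), with values in $L^1(0,T;L^1_M)$. Since $(\nabla w_n)^{X_n}\to(\nabla v)^X$ in $L^1$ and $\rho(h_0)$ is bounded, the proof of Lemma \ref{MEAS} gives $\hat h_n\to\hat h$ in $L^1(\UU\times\mathcal W;L^1_M)$. With \eqref{COMP}, we deduce that
$$
h_n-h=(X_n)_\#\big(\hat h_n-h^{X_n}\big)\to0\quad\text{in }L^1(\UU;L^1_M).
$$
Inequality \eqref{ENF} passes to the limit by lower semicontinuity.

It remains to prove existence for a fixed $\eta>0$, where compactness in $x$ comes from the diffusion, as in \cite{BS}. Let $v_n$ be given by Lemma \ref{REG} and $h_n=h[w_n,\eta]$. By \eqref{ENF} and \eqref{TAU}, we may assume that $h_n$ and $\nabla_qh_n$ converge weakly in $L^1(\UU;L^1_M)$, and that $\tau(h_n)$ converges weakly in $L^2(\UU)$. For $\phi\in C^\infty(\overline B)$, the moments $\int_Bh_n\phi M$ are bounded. By \eqref{WFE}, they solve a heat equation in $(t,x)$ with a fixed datum and with right-hand sides bounded in $L^2(0,T;H^{-1}(\T))$. They therefore converge strongly in $L^2(\UU)$. This allows us to pass to the limit in \eqref{WFE} for product test functions, hence for all test functions by density. Since $\tau$ is linear, the limit satisfies \eqref{NS}, and \eqref{ENF} follows by convexity.
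\end{proof}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
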